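\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{\bf Hamiltonian fixed points and symplectic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that symplectic singularities are detected on the fixed locus of a Hamiltonian torus action. Near an isolated fixed point, an arbitrary affine Poisson variety has finitely many symplectic leaves, and its normalization has symplectic singularities. More generally, a normal Poisson variety has symplectic singularities near a fixed point if and only if the normalized fixed locus does. In particular, Namikawa's question on symplectic cones of positive weight has an affirmative answer for every cone whose vertex is an isolated Hamiltonian fixed point.
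\end{abstract}

\noindent{\bf Points fixes hamiltoniens et singularit\'es symplectiques}

\medskip
\noindent{\bf R\'esum\'e}
Nous montrons que les singularit\'es symplectiques se d\'etectent sur le lieu fixe d'une action hamiltonienne d'un tore. Il en r\'esulte une r\'eponse affirmative \`a une question de Namikawa pour les c\^ones dont le sommet est un point fixe hamiltonien isol\'e.

\medskip
\noindent{\bf Version fran\c caise abr\'eg\'ee}
Soit $X$ une vari\'et\'e de Poisson affine complexe, munie d'une action hamiltonienne d'un tore $T$. Nous ne faisons aucune hypoth\`ese sur le rang du crochet.

\medskip
\noindent{\bf Th\'eor\`eme A}\ \ {\em Tout point isol\'e de $X^T$ poss\`ede un voisinage qui n'a qu'un nombre fini de feuilles symplectiques.}

\medskip
\noindent{\bf Th\'eor\`eme B}\ \ {\em Tout point isol\'e de $X^T$ poss\`ede un voisinage dont la normalis\'ee est \`a singularit\'es symplectiques.}

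\medskip
\noindent{\bf Th\'eor\`eme C}\ \ {\em Supposons $X$ normale et soit $o\in X^T$. Alors $X$ est \`a singularit\'es symplectiques pr\`es de $o$ si et seulement si la normalis\'ee de $X^T$ l'est pr\`es des points situ\'es au-dessus de $o$.}

\section{Introduction}

A normal variety has symplectic singularities, in the sense of Beauville \cite{Be}, if its smooth locus carries a symplectic form which acquires no poles on a resolution. Many Poisson varieties of representation theory come with such a form on an open set, and the difficulty is to control the poles. There are none when the singular locus has codimension at least four \cite{Fl}, but poles do occur when it has codimension two. Namikawa asked whether they are excluded on a normal affine cone whose form has positive weight (see \cite{Na}).

The cones that occur in practice often have a second symmetry: a Hamiltonian torus action which fixes only the vertex. This is the usual setting for category $\calo$ and symplectic duality. We prove that this symmetry alone forces the singularities to be symplectic. The result is local, and it needs neither a cone structure nor any assumption on the rank of the bracket. It extends to a criterion valid at every fixed point, isolated or not. This answers Namikawa's question for all cones with an isolated Hamiltonian fixed point, and more generally for those whose normalized fixed locus has symplectic singularities. We do not settle the question for the remaining cones.

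The proof has three steps. A topological argument shows that the attracting set of an isolated fixed point has at most half the dimension of the variety. A degeneration of the graph of the action then shows that the bracket is generically nondegenerate. Finally, the bracket lifts to the canonical modification. There a pole of the symplectic form would produce a vector field which is tangent to the fixed locus and does not preserve the moment map.

The closest earlier results treat particular families by methods adapted to them. Among these are normalized nilpotent orbit closures (Hinich \cite{Hi}, Panyushev \cite{Pa}), Coulomb branches (Bellamy \cite{Bel}), and certain affine closures of cotangent bundles (Gannon \cite{Ga}, Fu and Liu \cite{FL}). The degeneration of the graph that we use is due to Drinfeld \cite{Dr}. The family in the first step is a form of the twistor deformation studied by Kaledin \cite{K3}. The last step rests on an extension criterion of Kebekus and Schnell \cite{KS}.

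\section{Hamiltonian actions and attracting sets}

Varieties are complex and reduced, but not necessarily irreducible. We use the following standard facts. A derivation which preserves an ideal of a finitely generated $\C$-algebra preserves its radical and its minimal primes \cite{Se}. The irreducible components and the singular locus of a Poisson variety are Poisson subvarieties, and so are the loci where the rank is at most a given integer \cite{Po}. A Poisson bracket extends to the normalization \cite{K2}.

\begin{defi}
A normal Poisson variety $X$ is {\bf weakly symplectic} if its bracket is nondegenerate on $X_\reg$. It has {\bf symplectic singularities} if, moreover, the symplectic form of $X_\reg$ extends to a regular $2$-form on a resolution of $X$.

An action of an algebraic torus $T$ on a Poisson variety is {\bf Hamiltonian} if each of its generating vector fields is of the form $\{\mu,\cdot\}$ for a regular function $\mu$.
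\end{defi}

A Hamiltonian action preserves the bracket. It also preserves every closed Poisson subvariety, and induces a Hamiltonian action on it. Suppose that $X=\Spec R$, with weight decomposition $R=\bigoplus R_\chi$. The fixed locus $X^T$ is the reduced spectrum of
\[
R_0\Big/\sum_{\chi\neq0}R_\chi R_{-\chi}.
\]
The denominator is a Poisson ideal of $R_0$, so $X^T$ is again a Poisson variety.

\medskip
\noindent{\bf Remark} (1) We work with affine varieties. For normal varieties this is no restriction, since they are covered by $T$-stable affine open sets \cite{Su}.

(2) If $o$ is a fixed point and $B$ is a closed $T$-stable subset not containing $o$, then some $f\in R_0$ vanishes on $B$ but not at $o$. By {\em shrinking} $X$ we mean inverting such a function.

(3) A general one-parameter subgroup of $T$ has the same fixed locus as $T$, with the same bracket. In all proofs we may therefore take $T=\C^*$, with
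\begin{equation}\label{eq:mu}
f(t\cdot x)=t^\chi f(x),\qquad \{\mu,f\}=\chi f,\qquad \forall f\in R_\chi .
\end{equation}
Note that $\mu\in R_0$.

\medskip
\noindent{\bf Example 2.1} The surface $xy=z^k$ carries the bracket $\{z,x\}=x$, $\{z,y\}=-y$, $\{y,x\}=kz^{k-1}$. The function $\mu=z$ generates an action whose only fixed point is the origin.

\medskip
\noindent{\bf Example 2.2} The cone over a smooth plane cubic, with its Jacobian bracket, is weakly symplectic. Its symplectic form has a pole on the blow-up of the vertex. Scalar multiplication preserves the bracket and fixes only the vertex, but it is not Hamiltonian. Thus the existence of $\mu$ is essential in Theorem B below.

\medskip
For the rest of this section we make the following assumption:
\begin{itemize}
\item[$(*)$] $X=\Spec R$ is an irreducible Poisson variety of dimension $N$, with a $\C^*$-action satisfying (\ref{eq:mu}) and having a unique fixed point $o$, and $\mu(o)=0$.
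\end{itemize}
The attracting and repelling sets are
\[
X^+=\{x:\lim_{t\to0}t\cdot x=o\},\qquad X^-=\{x:\lim_{t\to\infty}t\cdot x=o\}.
\]
They are the common zeros of the functions of negative, respectively positive, weight. The function $\mu$ vanishes on both.

\begin{pro}\label{pro:half}
Under assumption $(*)$, we have $\dim X^\pm\le N/2$.
\end{pro}

\begin{proof}
By symmetry it suffices to treat $X^+$, and we may assume $X^+\ne\{o\}$. Consider the projective morphism
\[
\rho:\ Y=\Proj\bigoplus_{\chi\ge0}R_\chi\ \longrightarrow\ Q=\Spec R_0 .
\]
The variety $Y$ is the orbit space $(X\setminus X^-)/\C^*$, and has dimension $N-1$. It is covered by the charts $Y_a=\Spec R[1/a]_0$, where $0\ne a\in R_\chi$ and $\chi>0$. Let $q_0\in Q$ be the image of $o$. Since $o$ is the only fixed point, $Q\setminus\{q_0\}$ is covered by the sets $\{ab\ne0\}$ with $a\in R_\chi$, $b\in R_{-\chi}$, $\chi>0$. The preimage of such a set is $\Spec R[1/ab]_0=\Spec R_0[1/ab]$. So $\rho$ is an isomorphism over $Q\setminus\{q_0\}$. The remaining fibre
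\[
P=\rho^{-1}(q_0)=(X^+\setminus\{o\})/\C^*
\]
is a projective variety of dimension $\dim X^+-1$.

The formula $Z_a(f)=\{f,a\}/(\chi a)$ defines a derivation of $R[1/a]_0$, and $Z_a(\mu)=1$. Its flow identifies $Y$, locally in the analytic topology, with the product of $Y_0=\{\mu=0\}$ and a disc, in such a way that $\mu$ is the second projection. Hence the nearby cycle complex $\psi_\mu\Q_Y$ is the constant sheaf $\Q_{Y_0}$.

Nearby cycles commute with proper direct images (see \cite[Section 4.2]{Di}), and $\rho$ is an isomorphism where $\mu\neq0$. Therefore $R\rho_*\Q_{Y_0}\cong\psi_\mu\Q_Q$. Taking stalks at $q_0$, we obtain
\[
H^i(P,\Q)\cong H^i(M,\Q),\qquad M=\{q\in Q:\ |q-q_0|<\epsilon,\ \mu(q)=\delta\},
\]
where $Q$ is embedded in an affine space and $0<\delta\ll\epsilon\ll1$. The Milnor fibre $M$ is a Stein space of dimension $N-2$, so its cohomology vanishes in degrees greater than $N-2$ \cite{Ha}. On the other hand, $H^{2\dim P}(P,\Q)\ne0$. Thus $2(\dim X^+-1)\le N-2$.
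\end{proof}

Following Drinfeld \cite{Dr}, we degenerate the graph of the action. Let $\calg$ be the closure of
\[
\{(x,\ t\cdot x,\ t):\ x\in X,\ t\in\C^*\}\quad\mbox{in}\quad X\times X\times\C ,
\]
and let $\calg_0\subset X\times X$ be its fibre over $t=0$.

\begin{pro}\label{pro:product}
Under assumption $(*)$, the integer $N$ is even and $\calg_0$ is nonempty. Every irreducible component of $\calg_0$ is a product $\Lambda^+\times\Lambda^-$, where $\Lambda^\pm$ is a component of $X^\pm$ of dimension $N/2$. Neither $\Lambda^+$ nor $\Lambda^-$ lies in a closed Poisson subvariety of $X$ other than $X$ itself.
\end{pro}

\begin{proof}
The variety $\calg$ is irreducible of dimension $N+1$, and $(o,o)\in\calg_0$. So $\calg_0$ is nonempty and of pure dimension $N$. For $f\in R_\chi$ and $(x_1,x_2,t)\in\calg$, we have $f(x_2)=t^\chi f(x_1)$ if $\chi>0$, and $f(x_1)=t^{-\chi}f(x_2)$ if $\chi<0$. Hence $\calg_0\subset X^+\times X^-$. By Proposition \ref{pro:half} each factor has dimension at most $N/2$. This gives the parity of $N$ and the description of the components.

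Now let $W\ne X$ be an irreducible closed Poisson subvariety containing $\Lambda^\pm$. It contains $o$, so it satisfies $(*)$. Proposition \ref{pro:half} gives $N/2\le\dim W^\pm\le\frac12\dim W$, which is absurd.
\end{proof}

\section{Symplectic leaves near an isolated fixed point}

\begin{pro}\label{pro:generic}
Under assumption $(*)$, the bracket is nondegenerate at a general point of $X$.
\end{pro}

\begin{proof}
Let $2r$ be the generic rank and put $q=N-2r$. Let $U\subset X_\reg$ be the open set where the rank is $2r$. Denote by $F\subset TU$ the tangent bundle of the symplectic foliation, and by $\sigma$ the leafwise symplectic form. Choose a component $\Lambda^+\times\Lambda^-$ of $\calg_0$. The complement of $U$ is a Poisson subvariety, so both $\Lambda^+$ and $\Lambda^-$ meet $U$ by Proposition \ref{pro:product}.

Let $\Gamma$ be a prime divisor of the normalization of $\calg$ lying over $\Lambda^+\times\Lambda^-$. Let $V$ be a small analytic neighbourhood of a general point of $\Gamma$, and let $p_+,p_-:V\to X$ be the first and second projections. We may assume the following:
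\begin{itemize}
\item $V$ is a polydisc, and $V\cap\{t=0\}=V\cap\Gamma$ is a coordinate hyperplane $z=0$;
\item $(p_+,p_-)$ maps $V\cap\Gamma$ isomorphically onto an open subset of $\Lambda^+\times\Lambda^-$;
\item $p_\pm(V)$ lies in a Darboux chart $U^\pm\subset U$.
\end{itemize}
On $U^\pm$ choose a submersion $c^\pm:U^\pm\to\C^q$ with $\ker dc^\pm=F$, and a holomorphic $2$-form $\sigma^\pm$ which restricts to $\sigma$ on $F$. Put
\[
h^\pm=c^\pm\circ p_\pm,\qquad \eta=p_+^*\sigma^+-p_-^*\sigma^- .
\]
We write $\mu$ also for the function $\mu\circ p_+$, which vanishes on $\Gamma$.

The set $V\setminus\Gamma$ is an open subset of $U\times\C^*$, on which $p_+(x,t)=x$ and $p_-(x,t)=t\cdot x$. The action preserves $F$ and $\sigma$, and it is generated by the Hamiltonian vector field of $\mu$. Consequently, on $V\setminus\Gamma$,
\begin{equation}\label{eq:kernel}
\ker dh^+=\ker dh^-=F\oplus\C\,\partial_t,
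\end{equation}
and on this subbundle
\begin{equation}\label{eq:eta}
\eta=\pm\, d\mu\wedge\frac{dt}{t}.
\end{equation}

Let $T_V(-\log\Gamma)$ be the sheaf of holomorphic vector fields tangent to $\Gamma$, and let $\calf$ be the subsheaf of those which annihilate $h^+$. By (\ref{eq:kernel}) it has rank $2r+1$, and its sections also annihilate $h^-$. It is saturated, hence a subbundle outside a set of codimension two. After moving the centre of $V$ along $\Gamma$ and making $V$ smaller, we may assume that $\calf$ is a subbundle of $T_V(-\log\Gamma)$.

If $u$ is a section of $\calf$, then $u(t)/t$ is holomorphic and $u(\mu)$ vanishes on $\Gamma$. By (\ref{eq:eta}), $\eta(u,v)$ vanishes on $\Gamma$ for all sections $u,v$ of $\calf$. For $\gamma\in V\cap\Gamma$ with image $(x^+,x^-)$, consider the evaluation map on the fibre of $\calf$,
\[
\calf|_\gamma\longrightarrow T_\gamma\Gamma\hookrightarrow T_{x^+}U\oplus T_{x^-}U .
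\]
Its image lies in $F_{x^+}\oplus F_{x^-}$ and is isotropic for $\sigma\oplus(-\sigma)$. So the image has dimension at most $2r$, and the map has a nonzero kernel.

The kernel of $T_V(-\log\Gamma)|_\Gamma\to T\Gamma$ is spanned by $z\partial_z$. We conclude that $z\partial_z|_\Gamma$ is a section of $\calf|_\Gamma$. Lift it to a section $z\partial_z+zw$ of $\calf$, where $w$ is tangent to $\Gamma$. Then $\partial_z+w$ is a holomorphic vector field which is transverse to $\Gamma$ and annihilates both $h^+$ and $h^-$.

Each of $h^\pm$ has generic rank $q$ and is constant along this transverse flow. So its restriction to $\Gamma$ also has generic rank $q$. On $\Gamma$, the map $h^+$ depends only on the factor $\Lambda^+$, and $h^-$ only on the factor $\Lambda^-$. Hence $(h^+,h^-)|_\Gamma$ has generic rank $2q$. But (\ref{eq:kernel}) shows that $(h^+,h^-)$ has rank at most $q$ everywhere on $V$. Therefore $q=0$.
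\end{proof}

Since Poisson subvarieties inherit the hypothesis, we obtain

\medskip
\noindent{\bf Theorem A}\ \ {\em Let $X$ be an affine Poisson variety with a Hamiltonian action of a torus $T$, and let $o$ be an isolated point of $X^T$. Then some $T$-stable affine neighbourhood of $o$ is a union of finitely many symplectic leaves, each of which is a locally closed subvariety.}

\begin{proof}
Shrink $X$ so that $o$ is the only fixed point, and put $X_0=X$. Given a closed Poisson subvariety $X_i$, shrink $X$ so that all components of $X_i$ contain $o$. Let $X_{i+1}$ be the set of points of $X_i$ at which $X_i$ is singular or its bracket is degenerate. This is a closed Poisson subvariety, and it is nowhere dense in $X_i$ by Proposition \ref{pro:generic}. So the process terminates. The leaves are the connected components of the sets $X_i\setminus X_{i+1}$.
\end{proof}

We shall need the following consequence of the finiteness of leaves.

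\begin{lem}\label{lem:even}
Suppose that a Poisson variety $X$ is a union of finitely many locally closed symplectic leaves. Then every irreducible closed Poisson subvariety is the closure of a leaf, and the normalization of $X$ is weakly symplectic.
\end{lem}

\begin{proof}
A closed Poisson subvariety is a union of leaves, which gives the first assertion. In particular such subvarieties, when irreducible, have even dimension. The bracket of the normalization is generically nondegenerate. If it degenerated at a smooth point, it would do so along a divisor. The image in $X$ of a component of this divisor would have as its closure a Poisson subvariety of odd dimension.
\end{proof}

\section{The canonical modification}

We use the following criterion \cite[Theorem 1.1]{KS}.

\begin{thm}[Kebekus--Schnell]\label{thm:KS}
Let $S$ be a reduced complex space of pure dimension $N$. A holomorphic $p$-form $\alpha$ on $S_\reg$ extends holomorphically to a resolution of $S$ if and only if, for all local K\"ahler differentials $\beta$ of degree $N-p$ and $\beta'$ of degree $N-p-1$, the $N$-forms $\alpha\wedge\beta$ and $d\alpha\wedge\beta'$ extend holomorphically to the resolution.
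\end{thm}

Let $X=\Spec R$ be irreducible and weakly symplectic of dimension $2n>0$, with symplectic form $\sigma$, and put $\Omega=\sigma^n$. Since $\Omega$ trivializes the canonical sheaf, $X$ has canonical singularities if and only if $\Omega$ extends to a resolution. By Theorem \ref{thm:KS}, this holds if and only if $X$ has symplectic singularities.

By \cite{BCHM} (see \cite[Section 1.4]{Ko}), $X$ has a unique {\em canonical modification}. This is a projective birational morphism $X^c\to X$ such that $X^c$ has canonical singularities and $K_{X^c}$ is relatively ample. It is an isomorphism over the locus where $X$ is canonical. It is the $\Proj$ of the ring of pluricanonical forms of any resolution, so a torus action on $X$ lifts to $X^c$.

Fix $m>0$ such that $mK_{X^c}$ is Cartier and very ample, and define
\[
\fraka=\{a\in R:\ a\,\Omega^{\otimes m}\mbox{ is regular on a resolution of }X\}.
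\]
Then $H^0(X^c,mK_{X^c})=\fraka\,\Omega^{\otimes m}$. The zero set of the ideal $\fraka$ is the set of points at which $X$ is not canonical. For $0\ne a\in\fraka$, let $X^c_a$ be the affine open subset of $X^c$ on which $a\,\Omega^{\otimes m}$ generates $\calo(mK_{X^c})$. These sets cover $X^c$ as $a$ runs over any set of generators of $\fraka$.

Vector fields on $X$ lift to the functorial resolution \cite[Section 4]{GKK}, and Hamiltonian vector fields preserve $\Omega$. Taking Lie derivatives, we find
\begin{equation}\label{eq:ideal}
\{R,\fraka\}\subset\fraka .
\end{equation}

\begin{pro}\label{pro:lift}
The Poisson bracket of $X$ extends to $X^c$. Moreover, for $0\neq a\in\fraka$, the derivation $D_a=a^{-1}\{\cdot\,,a\}$ is regular on $X^c_a$.
\end{pro}

\begin{proof}
Since $X^c$ is normal, for the first assertion it is enough to show that the Poisson bivector has no pole along any prime divisor $E\subset X^c$. Take a resolution $\widetilde X\to X^c$. The ideal sheaf $\fraka\calo_{\widetilde X}$ is invertible. Let $f$ be a general linear combination of generators of $\fraka$, so that $X^c_f$ meets $E$. Locally on $\widetilde X$ we can write $f=eh$, where $e$ generates $\fraka\calo_{\widetilde X}$. By Bertini's theorem, $h$ is a unit or an equation of a smooth divisor.

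Consider the reduced finite cover $S=\{y^m=f\}\subset X\times\C$ and the form
\[
\alpha=y\,\sigma^{n-1}.
\]
It is holomorphic on $S_\reg$, because it is so outside a set of codimension two. We check the conditions of Theorem \ref{thm:KS}. K\"ahler differentials on $S$ are generated by $dy$ and the $dg$ with $g\in R$. We have
\[
dy=\frac{y\,df}{mf},\qquad d\alpha=dy\wedge\sigma^{n-1},\qquad \sigma^{n-1}\wedge dg\wedge dg'=\pm\tfrac1n\{g,g'\}\,\Omega .
\]
Hence all the forms $\alpha\wedge\beta$ and $d\alpha\wedge\beta'$ are combinations, with holomorphic coefficients, of
\begin{equation}\label{eq:forms}
y\,\Omega\qquad\mbox{and}\qquad\frac{\{g,f\}}{f}\,y\,\Omega,\quad g\in R.
\end{equation}

The density $|e|^{2/m}|\Omega|^2$ is locally bounded on $\widetilde X$, by the definition of $\fraka$. By (\ref{eq:ideal}), the function $\{g,f\}/e$ is holomorphic there. So the squared absolute values of the forms (\ref{eq:forms}) are pulled back from densities on $\widetilde X$ which are locally $O(|h|^{2/m-2})$. Such densities are locally integrable. The forms (\ref{eq:forms}) are therefore locally square integrable on a resolution of $S$. Being of top degree, they extend holomorphically to it.

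By Theorem \ref{thm:KS}, $\alpha$ is regular on a resolution of $S$. It is then regular along every prime divisor of any normal variety which is proper and birational over a component of $S$. Normalize $X^c$ in the function field of such a component, and let $E'$ be a prime divisor lying over $E$. Since $X^c_f$ meets $E$, we have $\ord_Ef=-m\ord_E\Omega$, which is a multiple of $m$. So the cover is \'etale at the generic point of $E'$, and $y\,\Omega$ generates the canonical sheaf there. Up to a nonzero constant, $\alpha$ is the contraction of the Poisson bivector with $y\,\Omega$. It follows that the bivector is regular along $E'$, and hence along $E$.

For the second assertion, let $g$ be a regular function on $X^c_a$. The vector field $\{g,\cdot\}$ is regular and preserves $\Omega$. The Lie derivative of the generator $a\,\Omega^{\otimes m}$ along it is $D_a(g)\,a\,\Omega^{\otimes m}$. Thus $D_a(g)$ is regular on the smooth locus of $X^c_a$, and by normality on all of $X^c_a$.
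\end{proof}

Combining this with Proposition \ref{pro:product} gives

\medskip
\noindent{\bf Theorem B}\ \ {\em Let $X$ be an affine Poisson variety with a Hamiltonian action of a torus $T$, and let $o$ be an isolated point of $X^T$. Then the normalization of some neighbourhood of $o$ has symplectic singularities.}

\begin{proof}
The bracket and the action lift to the normalization, and the points over $o$ are isolated fixed points. So we may assume that $X$ is normal, of positive dimension, and satisfies $(*)$. By Theorem A and Lemma \ref{lem:even}, we may also assume that $X$ is weakly symplectic. Suppose that $X$ is not canonical at $o$. Then every element of $\fraka$ vanishes at $o$.

By Proposition \ref{pro:product} there is a point $x\in X^+\cap X_\reg$. Regard it as a point of $X^c$. By properness, $t\cdot x$ converges as $t\to0$ to a fixed point $o'\in X^c$. The ideal $\fraka$ is generated by weight vectors, so we can choose $a\in\fraka\cap R_\chi$ with $o'\in X^c_a$. The open set $X^c_a$ is $\C^*$-stable, so it contains $x$, and $a(x)\ne0$. Now
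\[
t^\chi a(x)=a(t\cdot x)\longrightarrow a(o)=0\qquad\mbox{as }t\to0 .
\]
Hence $\chi>0$.

Let $J\subset\calo(X^c_a)$ be the ideal generated by the functions of nonzero weight. Its zero set is the fixed locus of $X^c_a$, which contains $o'$ and lies over $o$. Thus $\sqrt J$ is a proper ideal containing $\mu$. The derivation $D_a$ is regular by Proposition \ref{pro:lift}, and it preserves weights. So it preserves $J$, and therefore $\sqrt J$. But $D_a(\mu)=\chi$ is a nonzero constant, a contradiction.
\end{proof}

\noindent{\bf Example 4.1} Let $G$ be any linear algebraic group, with Lie algebra $\mathfrak g$, and let $T\subset G$ be a torus. Theorems A and B apply to every closed Poisson subvariety $X\subset\mathfrak g^*$, at each isolated point of $X\cap(\mathfrak g^*)^T$. When $G$ is semisimple and $T$ is maximal, the closure of a nilpotent orbit meets $(\mathfrak g^*)^T$ only at the origin. We recover the theorem of Hinich and Panyushev \cite{Hi,Pa}, without using the Jacobson--Morozov resolution.

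\section{Localization at the fixed locus}

We first allow the fixed locus to be a symplectic manifold.

\begin{lem}\label{lem:slice}
Let $X$ be an irreducible affine Poisson variety with a Hamiltonian action of $T$. Suppose that $X^T$ is smooth and symplectic at a point $x$. Then the bracket of $X$ is generically nondegenerate. If $X$ is normal, it has canonical singularities at $x$.
\end{lem}

\begin{proof}
Choose $u_1,\dots,u_{2s}\in R_0$ which vanish at $x$ and restrict to local coordinates on $X^T$. After shrinking, the matrix $(\{u_i,u_j\})$ has an inverse $(C_{ij})$. The $u_i$ are central for the Dirac bracket
\[
\{f,g\}'=\{f,g\}-\sum_{i,j}\{f,u_i\}\,C_{ij}\,\{u_j,g\},
\]
which therefore makes $X'=\{u_1=\dots=u_{2s}=0\}$ a Poisson variety. At each point of $X'$, its rank is that of the original bracket minus $2s$. Since $\{\mu,u_i\}=0$, we have $\{\mu,\cdot\}'=\{\mu,\cdot\}$. So the action on $X'$ is Hamiltonian, and $x$ is an isolated fixed point of it.

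Composing the flows of the vector fields $\{u_i,\cdot\}$ gives an isomorphism of analytic germs $(\C^{2s},0)\times(X',x)\cong(X,x)$. Now apply Theorems A and B to $X'$.
\end{proof}

We also need a theorem of Kaledin \cite[Theorem 2.3]{K1}. A variety with symplectic singularities is a union of finitely many locally closed symplectic leaves, and the normalization of the closure of each leaf has symplectic singularities.

\medskip
\noindent{\bf Theorem C}\ \ {\em Let $X$ be a normal affine Poisson variety with a Hamiltonian action of a torus $T$, and let $o\in X^T$. Then $X$ has symplectic singularities near $o$ if and only if the normalization of $X^T$ has symplectic singularities near the points over $o$.}

\begin{proof}
We may assume that $X$ is irreducible and of positive dimension. In each direction we shrink $X$ so that the hypothesis holds everywhere.

Suppose first that the normalization of $X^T$ has symplectic singularities. Every irreducible closed Poisson subvariety of $X^T$ is the finite image of one in the normalization. By Kaledin's theorem, its bracket is therefore generically nondegenerate.

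Let $W\subset X$ be an irreducible closed Poisson subvariety containing $o$. Then $W^T$ is a nonempty closed Poisson subvariety of $X^T$, so it is smooth and symplectic at some point. By Lemma \ref{lem:slice}, the bracket of $W$ is generically nondegenerate. This applies to $W=X$, and by parity it shows that no Poisson divisor passes through $o$. After shrinking, $X$ is therefore weakly symplectic.

Assume that $X$ is not canonical at $o$. Let $\Phi$ be a component of $X^T$ containing $o$. By Lemma \ref{lem:slice}, $X$ is canonical at a general point of $\Phi$. So $\Phi$ has a strict transform $\Phi^c\subset X^c$, which is a component of the fixed locus of $X^c$ and is proper and birational over $\Phi$. Choose a point $o'\in\Phi^c$ over $o$, and a weight vector $a\in\fraka$ with $o'\in X^c_a$. The function $a$ is nonzero at a general point of $\Phi$, so it has weight zero. It vanishes at $o'$.

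The derivation $D_a$ is regular on $X^c_a$ and preserves weights. So it is tangent to every component of the fixed locus, and in particular to $\Phi^c$. Let $E$ be a component of the divisor of $a$ on the normalization of $\Phi^c\cap X^c_a$, and let $z$ be an equation of $E$ at its generic point. For every function $g$ regular at that point, $\{g,a\}/a$ is regular, and hence so is $\{g,z\}/z$. Thus the Poisson bivector of this normalization is regular and degenerates along $E$. The symplectic form of $\Phi$ then has a pole along $E$. This contradicts the hypothesis on the normalization of $\Phi$.

Conversely, suppose that $X$ has symplectic singularities. For each of its finitely many leaves $L$, the set $L^T$ is a symplectic submanifold of $L$, and its components are leaves of $X^T$. By Lemma \ref{lem:even}, the normalization of $X^T$ is weakly symplectic. Let $\Phi$ be a component of $X^T$, and let $L$ be the leaf containing its general point. Take a $T$-equivariant resolution $\widetilde L$ of the closure of $L$ which is an isomorphism over $L$. By Kaledin's theorem, the symplectic form of $L$ extends to $\widetilde L$. The closure of $\Phi\cap L$ in $\widetilde L$ is a component of the smooth variety $\widetilde L^T$. It is thus a resolution of $\Phi$ to which the symplectic form extends.
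\end{proof}

By a {\em Poisson cone} we mean an affine Poisson variety with a $\C^*$-action which contracts it to a point, the vertex, and rescales the bracket. The locus where a normal Poisson cone has symplectic singularities is open and stable under this action. Theorem C therefore gives the announced answer to Namikawa's question.

\begin{cor}\label{cor:cone}
Let $X$ be a normal Poisson cone, with a Hamiltonian action of a torus $T$ which fixes the vertex. Then $X$ has symplectic singularities if and only if the normalization of $X^T$ does. In particular, $X$ has symplectic singularities whenever the vertex is an isolated point of $X^T$.
\end{cor}

\noindent{\bf Remark.} (1) Xu, Zhuang and Guenancia \cite{XZ} have proved Kaledin's conjecture that symplectic singularities are formally conical, and Odaka \cite{Od} has identified their analytic germs with hyperk\"ahler cones. By Theorem B, these results apply at every isolated Hamiltonian fixed point of a normal Poisson variety.

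(2) Corollary \ref{cor:cone} is empty when $T$ is trivial, whereas Proposition \ref{pro:lift} uses no symmetry at all. It would be interesting to know whether the Poisson structure on the canonical modification can decide Namikawa's question for cones without a Hamiltonian torus action.

\end{document}
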